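\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\wH}{\widetilde H}

\begin{document}

\title[Rigidity and Terao's conjecture in families]{Rigidity of line arrangements and Terao's conjecture in families}
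\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N20, Secondary 14J60, 32S22, 52C35}
\keywords{line arrangement, logarithmic vector fields, free divisor, Terao's conjecture, rigidity, Higgs bundle}

\begin{abstract}
Consider $d$ lines in the complex projective plane, at most $m$ through any point. We prove that if they can be deformed nontrivially with constant intersection lattice, even to first order, then one of them contains more than $d/2-2m-3\sqrt d$ intersection points. The coefficient $1/2$ is optimal, and it is the threshold that matters for freeness. We deduce that, for an absolute constant $c>0$, Terao's conjecture holds for every lattice with $m\le cd$ that has a non-rigid realization, whatever the exponents. For $m\le cd$, freeness and near freeness are invariant under lattice isotopy.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A:f=0$ be an arrangement of $d$ lines in the complex projective plane, and let $m$ be the largest multiplicity of its intersection points. One calls $\A$ free when the bundle $T\langle\A\rangle$ of logarithmic vector fields is a sum of line bundles. Terao's conjecture \cite[Conjecture 4.138]{OT} predicts that this depends only on the intersection lattice. Dimca and Sernesi \cite{DS} proved that $T\langle C\rangle$ is stable for a curve $C$ with given simple singularities and large degree, and asked what happens when the Arnold exponents are only bounded away from zero. For lines, their theorem covers $m\le3$. The underlying bound $2d/m-2$ for the degree of a Jacobian syzygy does not give stability when $m\ge4$.

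Terao's conjecture is known for $d\le14$ by \cite{BK}, and for $d\le 20$ by the computer-assisted work \cite{AS}. It fails over $\mathbb F_{121}$, see \cite{Ts}. Over $\C$ it is open even for two members of a connected family with constant lattice. Yuzvinsky \cite{Yu} showed that the free members of such a family form an open set, and the question is whether this set is closed. No general principle forces it to be: the generic splitting type of $T\langle\A\rangle$ does jump in the families found recently in \cite{AAS}. In this paper we answer the question for all arrangements with $m\le cd$, where $c>0$ is an absolute constant.

Section 2 collects the facts on syzygies and deformations that we need. In Section 3 we attach to a first order deformation of $\A$ a logarithmic Higgs bundle of rank four on a Kummer cover of the plane. When the lines of $\A$ carry few intersection points this Higgs bundle is unstable, and its destabilizing subsheaf is a rational vector field with few poles which induces the deformation on most lines, see Proposition \ref{field}.

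In Section 4 we study such vector fields and obtain our main tool, Theorem \ref{main}. Write $n_H$ for the number of intersection points on a line $H\in\A$. If $\A$ is not rigid, then either $n_H>5d/8$ for some $H$, or
\[
\frac1d\sum_{H\in\A}n_H>\frac d2-2m-3\sqrt d .
\]
For arrangements that may be rigid, Langer's inequality \cite{La1} gives the lower bound $d/3+1$. Arrangements dual to subgroups of a cubic show that our coefficient $1/2$ cannot be increased. The closest earlier rigidity result known to us is that of Dvir, Garg, Oliveira and Solymosi \cite{DGOS}, who bound the number of moduli of a configuration with many collinear triples by a constant. Their bound does not reach zero.

Section 5 contains the applications. The main one is Theorem \ref{terao}: \emph{if a lattice with $m\le cd$, or with $m\le\sqrt d/7$, has a non-rigid realization, then Terao's conjecture holds for it}. Nothing is assumed about the exponents. Theorem \ref{defect} shows that for $m\le cd$ freeness and near freeness are constant in connected families. Theorem \ref{variation} shows, for all $m$ and $d$, that the generic splitting type varies in a connected family by less than $2m+3\sqrt d+1$. We do not prove the full conjecture, and Remark \ref{open} describes what is left.

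\section{Syzygies and deformations of line arrangements}

We assume $d\ge2$ and write $f=\prod_{H\in\A}\ell_H$, with $\ell_H$ linear. Sums over $p$ run through the intersection points of $\A$, and $m_p$ is the number of lines through $p$. Set
\[
n(\A)=\frac1d\sum_Hn_H=\frac1d\sum_pm_p,\qquad b(\A)=\sum_p(m_p-1).
\]
Counting pairs of lines gives
\begin{equation}\label{pairs}
\sum_pm_p(m_p-1)=d(d-1).
\end{equation}
Note also that $b(\A\setminus H)=b(\A)-n_H$.

Let $r(\A)$ be the least degree of a nonzero syzygy among the partial derivatives of $f$. Equivalently, it is the least $r$ with $H^0(T\langle\A\rangle(r-1))\ne0$, see \cite[\S3]{DS}. On a general line $T\langle\A\rangle(-1)$ splits as $\OO(-\kappa)\oplus\OO(\kappa+1-d)$, where
\[
\kappa=\kappa(\A)=\min\{r(\A),\lfloor(d-1)/2\rfloor\}.
\]
The freeness defect of $\A$ is the nonnegative integer
\begin{equation}\label{nu}
\nu(\A)=b(\A)-(d-1)-\kappa(d-1-\kappa).
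\end{equation}
The arrangement is free exactly when $\nu(\A)=0$, and then its exponents are $d_1=\kappa$ and $d_2=d-1-\kappa$. It is nearly free exactly when $\nu(\A)=1$. For these facts see \cite{AD} and the introduction of \cite{AAS}. The next lemma is also known, compare \cite{ADS}.

\begin{lem}\label{deletion}
For $H\in\A$ one has $r(\A)\le r(\A\setminus H)+1$, with equality if $n_H>r(\A)+1$.
\end{lem}

\begin{proof}
Multiplication by $\ell_H$ gives the inequality. A section of $T\langle\A\rangle(r-1)$ restricts to a section of $T_H(r-1)=\OO_H(r+1)$ vanishing at $n_H$ points. If $n_H>r+1$, the vector field is therefore divisible by $\ell_H$, and the quotient is tangent to the other lines.
\end{proof}

The labelled arrangements with the same lattice as $\A$ form a quasi-projective variety $R(\A)$, on which $PGL_3(\C)$ acts. Two arrangements are \emph{lattice isotopic} if they lie in the same connected component of such a variety.

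\begin{definition}
A \emph{first order deformation} of $\A$ is a family of linear forms $(v_H)_{H\in\A}$ such that for each intersection point, represented by a vector $p\in\C^3$, there is $p'\in\C^3$ with
\begin{equation}\label{def}
\ell_H(p')+v_H(p)=0\quad\text{for all }H\ni p.
\end{equation}
It is \emph{trivial} if there is a derivation $w$ with linear coefficients such that $w(\ell_H)+v_H\in\C\ell_H$ for all $H$. We call $\A$ \emph{rigid} if all its first order deformations are trivial.
\end{definition}

Thus rigid always means infinitesimally rigid. Every Zariski tangent vector to $R(\A)$ at $\A$ gives a first order deformation, and the trivial ones are tangent to the orbit. So the orbit of a rigid arrangement is open, and we get the following.

\begin{lem}\label{orbits}
If all members of $R(\A)$ are rigid, then $R(\A)$ consists of finitely many $PGL_3(\C)$-orbits, and these are its connected components.
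\end{lem}

We shall use three results from the literature on arrangements.

\begin{thm}\label{known}
Let $\A$ be an arrangement of $d$ complex lines.

\noindent (i) \cite[Proposition 11.3.1]{La1} If $m\le2d/3$, then $n(\A)\ge d/3+1$.

\noindent (ii) \cite{Ab} If $\A$ is free with exponents $d_1\le d_2$, then each $H\in\A$ has $n_H\le d_1+1$ or $n_H=d_2+1$. If $n_H-1$ is a root of $t^2-(d-1)t+b(\A)-d+1$ for some $H\in\A$, then $\A$ is free.

\noindent (iii) \cite{To,Za} There is an absolute constant $C$ such that, for $j\ge2$, at most $C(d^2/j^3+d/j)$ points have multiplicity $\ge j$.
\end{thm}

\section{A Higgs bundle attached to a deformation}

A rational vector field $V$ on $\PP^2$ can be written as $w/\varphi$, where $\varphi$ is an equation of its divisor of poles, of degree $e$ say, and $w$ is a derivation whose coefficients are forms of degree $e+1$. Given a first order deformation $(v_H)$, we call a line $H\in\A$ \emph{good} for $V$ if
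\begin{equation}\label{good}
w(\ell_H)+\varphi v_H\equiv0\pmod{\ell_H}.
\end{equation}
When $H$ is not a pole, this says that the normal component of $V$ along $H$ is the section $-v_H$ of $N_{H/\PP^2}=\OO_H(1)$. This section is devoted to the proof of the following result.

\begin{prop}\label{field}
Let $k\ge3$ be an integer such that $m\le k<2d/3$ and $n(\A)\le(d-k)/2$. For every first order deformation of $\A$ there is a rational vector field $V$ whose divisor of poles has degree
\[
e\le\frac d{2k}-\frac12,
\]
and for which at least $(3d+k)/4$ lines are good.
\end{prop}

We recall two general theorems. Let $Y$ be a smooth complex projective surface and $R$ a simple normal crossing divisor on it. A logarithmic Higgs bundle is a vector bundle $\E$ with an $\OO_Y$-linear map $\theta:\E\to\E\otimes\Omega^1_Y(\log R)$ such that $\theta\wedge\theta=0$. Its slope semistability is tested on $\theta$-invariant subsheaves.

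\begin{thm}\label{bog}
(i) If a logarithmic Higgs bundle $\E$ of rank $j$ is semistable for some ample class, then $2j\,c_2(\E)\ge(j-1)c_1(\E)^2$.

\noindent (ii) No line bundle contained in $\Omega^1_Y(\log R)$ is big.
\end{thm}

The stable case of (i) is \cite[Theorem 6.5]{Mo} with trivial parabolic structure. The semistable case follows from a Jordan--H\"older filtration and the Hodge index theorem; see also \cite{La2}. Part (ii) is the Bogomolov--Sommese theorem \cite[Corollary 6.9]{EV}.

\subsection{Logarithmic forms with weights}
Let $X\to\PP^2$ be the blow-up of all the intersection points, double points included. Denote by $E_p$ the exceptional curves, by $\wH$ the strict transforms of the lines, and by $h$ the pull-back of the class of a line. Put $D=\sum\wH+\sum E_p$ and
\[
\alpha=\frac2k,\qquad s=\alpha d-3>0,\qquad N=\sum_p\Big(1-\frac{\alpha m_p}2\Big)E_p .
\]
The $\Q$-divisor $N$ is effective, since $m\le k$.

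Let $\rho:Y\to X$ be Hirzebruch's Kummer cover \cite{Hi}, the normalization of $X$ in the field generated by the $k$-th roots of the functions $\ell_H/\ell_{H'}$. Its Galois group is $\Gamma=(\Z/k)^{d-1}$. As $\A$ is not a pencil, $\rho$ has the local form $(x,y)\mapsto(x^k,y^k)$ over each node of $D$. Hence $Y$ is smooth, $\rho^*D=kR$ with $R$ a simple normal crossing divisor, and $\Omega^1_Y(\log R)=\rho^*\Omega^1_X(\log D)$. We omit $\rho^*$ in front of divisors, and we divide all intersection numbers on $Y$ by $\deg\rho$.

On $Y$ the divisors $(1-\alpha)\wH$ and $N$ are integral. Using the residue maps, which are surjective, we define two vector bundles of rank two:
\[
\Omega_0=\ker\Big(\Omega^1_Y(\log R)\to\bigoplus_H\OO_{(1-\alpha)\wH}\Big),\qquad
\Omega=\Omega_0(-N)\subset\Omega^1_Y(\log R).
\]
If $(x,y)$ are local coordinates at a general point of $H=\{y=0\}$, then over this point $\Omega$ is generated by
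\begin{equation}\label{local}
dx\quad\text{and}\quad y^{-\alpha}dy .
\end{equation}

\begin{lem}\label{chern}
Numerically $c_1(\Omega)=sh$, and $c_2(\Omega)<3s^2/8$.
\end{lem}

\begin{proof}
Let $t$ be the number of intersection points and $\sigma=\sum m_p=d\,n(\A)$. The residue sequences give
\[
\operatorname{ch}(\Omega_0)=\operatorname{ch}(\Omega^1_X)+\sum_p(1-e^{-E_p})+\sum_H\big(e^{-(1-\alpha)\wH}-e^{-\wH}\big).
\]
Since $\operatorname{ch}_2(\Omega^1_X)=(3-3t)/2$ and $\sum\wH^2=d-\sigma$, we get
\[
c_1(\Omega_0)=sh+2N,\qquad
\operatorname{ch}_2(\Omega_0)=\frac32-t-\Big(\alpha-\frac{\alpha^2}2\Big)(d-\sigma).
\]
By \eqref{pairs} we have $\sum m_p^2=d^2-d+\sigma$, and it follows that
\[
c_2(\Omega_0)=3-2\alpha d+\sum_p(\alpha m_p-1).
\]
Therefore $c_1(\Omega)=sh$ and
\[
c_2(\Omega)=c_2(\Omega_0)-N^2=3-2\alpha d+\frac{\alpha^2}4\sum_pm_p^2 .
\]
Using $2\alpha=\alpha^2k$ we obtain
\[
8c_2(\Omega)-3s^2=\alpha^2\big(2\sigma-d^2+(k-2)d\big)-3 .
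\]
This is negative, because $2\sigma\le d^2-kd$.
\end{proof}

Fix an ample class $M$ on $X$. For rational $\epsilon>0$ the class $h_\epsilon=h+\epsilon M$ is ample on $Y$ and $\Gamma$-invariant.

\begin{lem}\label{line}
If $\epsilon$ is small enough, every rank one subsheaf $L\subset\Omega$ satisfies $c_1(L)\cdot h_\epsilon\le\frac s2\,h\cdot h_\epsilon$.
\end{lem}

\begin{proof}
We may assume that $L$ is saturated, hence invertible, and that $L\cdot h_\epsilon>0$. Theorem \ref{bog} (ii) then gives $L^2\le0$. Write $L=xh+L_0$ numerically, with $L_0\cdot h=0$. Since $\Omega/L$ is torsion free,
\[
c_2(\Omega)\ge L\cdot(sh-L)=sx-L^2 .
\]
By Lemma \ref{chern} this implies $x<3s/8$, and also
\[
-L_0^2=x^2-L^2\le x^2-sx+c_2(\Omega)\le(|x|+s)^2 .
\]
The intersection form is negative definite on $h^\perp$. Hence $|L_0\cdot M|\le C_0(|x|+s)$, with $C_0$ independent of $L$ and $\epsilon$, and
\[
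L\cdot h_\epsilon\le x\,h\cdot h_\epsilon+\epsilon C_0(|x|+s).
\]
Note that $h\cdot h_\epsilon\ge1$. For $\epsilon C_0\le1/16$ the right hand side is an increasing function of $x$, and at $x=3s/8$ it is less than $\frac s2\,h\cdot h_\epsilon$.
\end{proof}

\subsection{The extension defined by a deformation}
Fix a first order deformation $(v_H)$. We need an explicit cocycle for its Kodaira--Spencer class.

\begin{lem}\label{cocycle}
There are an open cover $X=\bigcup U_i$ and rational vector fields $V_i$ with the following properties. On $U_i\setminus\bigcup E_p$ the field $V_i$ is regular, with normal component $-v_H$ along each $H$. On $U_i\cap U_j$ the difference $V_i-V_j$ is a section of $T_X(-\log D)$.
\end{lem}

\begin{proof}
Away from the exceptional curves the lines are disjoint, and fields with the prescribed normal components exist locally.

Near an intersection point $p$ take affine coordinates $(x,y)$ centered at $p$. By \eqref{def} there is a constant vector field $c_p$ such that the affine function $v_H+c_p(\ell_H)$ vanishes at $p$ for all $H\ni p$. In the chart $(x,u=y/x)$ of $X$ we can then write
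\[
\ell_H=xA_H(u),\qquad v_H+c_p(\ell_H)=xB_H(u).
\]
Choose a polynomial $\beta(u)$ such that $\beta A_H'+B_H$ vanishes at the zero of $A_H$, for each $H\ni p$ with $A_H$ nonconstant. The field $c_p+\beta(u)\partial_u$ has the required normal components along the lines through $p$. Proceed likewise in the other chart, with the same $c_p$, and remove from both charts the other exceptional curves and the lines not passing through $p$. The difference of these two fields is regular and tangent to $E_p$. No other overlap meets $E_p$, and all the differences are tangent to the lines.
\end{proof}

We regard the $V_i$ as rational vector fields on $Y$. Let $\G$ be the sheaf on $Y$ whose sections over an open subset of $\rho^{-1}(U_i)$ are the pairs $(a,\omega)$, with $a$ a rational function and $\omega$ a section of $\Omega$, such that $a-\omega(V_i)$ is regular. This condition does not depend on $i$, since $\Omega\subset\rho^*\Omega^1_X(\log D)$. We obtain a $\Gamma$-equivariant extension
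\[
0\to\OO_Y\to\G\to\Omega\to0 .
\]
Now put
\[
\E=\G\oplus\OO_Y\mathbf e,\qquad\theta(a,\omega)=\mathbf e\otimes\omega,\qquad\theta(\mathbf e)=0 .
\]
This is a $\Gamma$-equivariant logarithmic Higgs bundle of rank four, with the same Chern classes as $\Omega$.

\begin{proof}[Proof of Proposition \ref{field}]
Take $\epsilon$ as in Lemma \ref{line}, and so small that the number $\delta=s\,h\cdot h_\epsilon$ is at most $s+1$. By Lemma \ref{chern} and Theorem \ref{bog} (i), the Higgs bundle $\E$ is not $h_\epsilon$-semistable. Its maximal destabilizing Higgs subsheaf $\F$ is saturated and has slope $>\delta/4>0$. Being unique, it is $\Gamma$-invariant.

The kernel of $\theta$ is $\OO_Y^2$, which has no subsheaf of positive slope. So $\theta(\F)\ne0$. As $\F$ is $\theta$-invariant and saturated, it contains $\OO_Y\mathbf e$. Thus $\F=\W\oplus\OO_Y\mathbf e$, where $\W\subset\G$ is saturated of rank $j\in\{1,2\}$ and
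\begin{equation}\label{degW}
c_1(\W)\cdot h_\epsilon>(j+1)\delta/4 .
\end{equation}
Either $\W$ contains the subsheaf $\OO_Y$ of $\G$, or it meets it trivially. In both cases the image of $\W$ in $\Omega$ has the same degree as $\W$. By \eqref{degW} this degree exceeds $\delta/2$, so by Lemma \ref{line} the image has rank two.

Hence $j=2$, and at the generic point $\W$ is the graph $\{a=\omega(V)\}$ of a rational vector field $V$ on $Y$. This field is $\Gamma$-invariant, so it comes from $\PP^2$. The map $(a,\omega)\mapsto a-\omega(V)$ identifies $\G/\W$ with a fractional ideal containing $\OO_Y$. Its double dual is $\OO_Y(Z)$, where $Z$ is effective and $\Gamma$-invariant, hence the pull-back of an effective $\Q$-divisor on $X$. Since $c_1(\W)=sh-Z$, inequality \eqref{degW} gives
\begin{equation}\label{degZ}
Z\cdot h\le Z\cdot h_\epsilon<\frac\delta4\le\frac{s+1}4=\frac d{2k}-\frac12 .
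\end{equation}

Applying the above map to the pairs $(\omega(V_i),\omega)$, we see that $\omega(V-V_i)$ is a section of $\OO_Y(Z)$ for every local section $\omega$ of $\Omega$ over $\rho^{-1}(U_i)$. For an irreducible plane curve $C$, let $z_C$ be the coefficient of its strict transform in $Z$, viewed on $X$. If $C\notin\A$, it follows that $V$ has a pole of order at most $z_C$ along $C$. Along a line $H=\{y=0\}$ of $\A$ write $V-V_i=P\partial_x+Q\partial_y$. Then \eqref{local} gives
\[
\operatorname{ord}_HP\ge-z_H,\qquad\operatorname{ord}_HQ\ge\alpha-z_H .
\]
So the order of the pole is again at most $z_H$. Thus $e\le Z\cdot h$, and \eqref{degZ} gives the bound on $e$.

Finally, these orders are integers. If $z_H<\alpha$, then $V-V_i$ is regular along $H$ and tangent to it, so $H$ is good. By \eqref{degZ}, at most $(Z\cdot h)/\alpha\le(d-k)/4$ lines have $z_H\ge\alpha$.
\end{proof}

\begin{rk}
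This proof combines several known ideas. Simpson \cite{Si} derived the Miyaoka--Yau inequality from the Higgs bundle $\Omega^1\oplus\OO$. Reider \cite{Re} used the extension of $\Omega^1$ defined by a Kodaira--Spencer class to bound the number of moduli of surfaces of general type, and the ratio $c_2/c_1^2=3/8$ already occurs in his work. The weights defining $\Omega$ reproduce the orbifold Chern numbers used for line arrangements by Langer \cite{La1} and Panov \cite{Pa}.
\end{rk}

\section{An inequality for non-rigid arrangements}

A vector field with few poles can keep many lines straight only for a special reason. The proof of the next lemma adapts to implicit differential equations the classical way of counting invariant lines by an inflection curve, see for instance \cite{Pe}.

\begin{lem}\label{web}
Let $V$ be a rational vector field on $\PP^2$ whose divisor of poles has degree $e\ge1$. Let $\B$ be a finite set of lines, none of them a pole, such that the normal component of $V$ along each $H\in\B$ is a regular section of $\OO_H(1)$. Then all but at most $21e$ lines of $\B$ lie on one curve of degree at most $3$ in the dual plane.
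\end{lem}

\begin{proof}
In general affine coordinates, each $H\in\B$ has an equation $y=\lambda_Hx+\mu_H$, and $V=P\partial_x+Q\partial_y$ with $\varphi P$ and $\varphi Q$ polynomials of degree at most $e+2$. Let $\lambda$ be a new variable, put $\mathcal D=\partial_x+\lambda\partial_y$, and consider
\begin{align*}
F&=\varphi^3\,\mathcal D^2(Q-\lambda P)\\
&=\varphi^3\big(Q_{xx}+\lambda(2Q_{xy}-P_{xx})+\lambda^2(Q_{yy}-2P_{xy})-\lambda^3P_{yy}\big).
\end{align*}
This is a polynomial of degree at most $3e$ in $(x,y)$ and at most $3$ in $\lambda$.

Suppose $F=0$. Differentiating the four coefficients shows that all third derivatives of $P$ and $Q$ vanish, and then the quadratic part of $V$ has the form $(ax+by)(x\partial_x+y\partial_y)$. Such a field is regular on $\PP^2$, contrary to $e\ge1$. Hence $F\ne0$.

By hypothesis $Q-\lambda_HP$ restricts on $H$ to a polynomial of degree at most one. So $F(x,\lambda_Hx+\mu_H,\lambda_H)$ vanishes identically, and the same holds for some irreducible factor $F_i$ of $F$. We assign $H$ to such a factor. Differentiation in $x$ shows that $\mathcal DF_i$ vanishes along $(x,\lambda_Hx+\mu_H,\lambda_H)$ too. Let $\delta_i$ be the degree of $F_i$ in $(x,y)$, and $j_i$ its degree in $\lambda$.

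If $\mathcal DF_i=0$, then $F_i=\Psi_i(\lambda,y-\lambda x)$ for a polynomial $\Psi_i$ of total degree $j_i$. The lines assigned to $F_i$ satisfy $\Psi_i(\lambda_H,\mu_H)=0$. The product of these $\Psi_i$ has degree at most $3$.

If $\mathcal DF_i\ne0$, then $\mathcal DF_i$ is prime to $F_i$, since it has smaller degree in $(x,y)$. For $j_i\ge1$, the resultant of $F_i$ and $\mathcal DF_i$ with respect to $\lambda$ is a nonzero polynomial in $(x,y)$, of degree at most $(2j_i+1)\delta_i\le7\delta_i$. It vanishes on the lines assigned to $F_i$. For $j_i=0$ we use $F_i$ itself in place of the resultant. So these factors account for at most $7\sum\delta_i\le21e$ lines.
\end{proof}

\begin{thm}\label{main}
Let $\A$ be an arrangement of $d$ lines in $\PP^2$ with maximal multiplicity $m$. Assume that $n_H\le5d/8$ for all $H\in\A$, and that
\[
n(\A)\le\frac d2-2m-3\sqrt d .
\]
Then $\A$ is rigid, and so is every arrangement with the same lattice.
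\end{thm}

\begin{proof}
The hypotheses depend only on the lattice, so it is enough to treat $\A$. Put $k=4m+\lfloor6\sqrt d\rfloor$. Then $k\ge4m$, $k\ge6\sqrt d$ and $n(\A)\le(d-k)/2$. In particular $m<d/4$, and Theorem \ref{known} (i) gives $k\le d/3$. It follows that
\begin{equation}\label{sizes}
m\le d/12,\qquad\sqrt d\ge18 .
\end{equation}
Let $(v_H)$ be a first order deformation, and let $V=w/\varphi$ be given by Proposition \ref{field}.

We show first that all lines are good. Suppose that $H$ is not. Then $w(\ell_H)+\varphi v_H$ has at most $e+1$ zeros on $H$. At an intersection point $p$, formula \eqref{def} gives
\[
\big(w(\ell_{H'})+\varphi v_{H'}\big)(p)=\ell_{H'}\big(w(p)-\varphi(p)p'\big)\quad\text{for all }H'\ni p.
\]
If two good lines pass through $p$, the vector $w(p)-\varphi(p)p'$ is proportional to $p$, and the left hand side vanishes for every $H'\ni p$. So at most $e+1$ points of $H$ lie on two or more good lines, and each of them lies on at most $m-1$ good lines. Since $m-2<k/4$, we get
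\[
n_H\ge\frac{3d+k}4-(e+1)(m-2)>\frac{3d+k}4-\Big(\frac d{2k}+\frac12\Big)\frac k4>\frac{5d}8 ,
\]
a contradiction.

If $e=0$, then \eqref{good} says that the deformation is trivial. Assume $e\ge1$. At most $e$ lines of $\A$ are poles of $V$, and Lemma \ref{web} applies to the others. Hence all lines of $\A$, with $q$ exceptions, lie on a curve $\Sigma$ of degree at most $3$ in the dual plane, where by \eqref{sizes}
\[
q\le22e\le\frac{11d}k\le\frac{11}6\sqrt d\le\frac d9 .
\]
A line in the dual plane contains at most $m$ members of $\A$. There are three cases.

\medskip

\noindent\textbf{Case 1.} $\Sigma$ is a union of lines. Then $d\le3m+q\le d/4+d/9$, which is absurd.

\medskip

\noindent\textbf{Case 2.} $\Sigma$ contains an irreducible conic. At least $d-q-m\ge4d/5$ lines lie on it, and no three of these are concurrent. So $n(\A)\ge\frac45(\frac45d-1)>d/2$.

\medskip

\noindent\textbf{Case 3.} $\Sigma$ is an irreducible cubic. No four of the $d-q$ lines on it are concurrent, so each of them has $n_H\ge(d-q-1)/2$. Therefore
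\[
n(\A)\ge\frac{(d-q)(d-q-1)}{2d}\ge\frac d2-q-\frac12>\frac d2-3\sqrt d .
\]

The last two cases contradict the hypothesis on $n(\A)$. Hence $e=0$.
\end{proof}

In the dual plane this gives a bound with the leading term of Dirac's conjecture for real point sets.

\begin{cor}\label{dirac}
A non-rigid configuration of $d$ points in the complex projective plane, with at most $m$ on a line, has a point that lies on more than $d/2-2m-3\sqrt d$ of its connecting lines.
\end{cor}

\begin{ex}
Take a cyclic subgroup of order $d\ge10$ on a smooth cubic, with a flex as origin, and let $\A$ be the dual arrangement. Then $m=3$. The connecting lines through a point $x$ of the subgroup correspond to orbits of the involution $y\mapsto-x-y$, which has at most two fixed points. So $n_H\le d/2+1$ for all $H$. The points determine the cubic, whose $j$-invariant can vary, and so $\A$ is not rigid. Thus the coefficient $1/2$ in Theorem \ref{main} and Corollary \ref{dirac} is optimal.
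\end{ex}

\begin{rk}
The leading term $d/2$ also occurs in the inequality of de Borbon and Panov \cite{BP} for arrangements of planes in $\PP^3$. The bundle $\G$ plays here the role of the cotangent bundle of a threefold, although a first order deformation need not extend to a family.
\end{rk}

\section{Terao-type questions}

We first check that the condition on $n(\A)$ in Theorem \ref{main} holds whenever the Chern classes of $T\langle\A\rangle$ are close to those of a split bundle and $m/d$ is small.

\begin{lem}\label{average}
There is an absolute constant $c_1>0$ such that $n(\A)\le d/2-2m-3\sqrt d$ in each of the following cases.

\noindent (i) $m\le c_1d$ and $b(\A)\le(1/4+c_1)d^2$.

\noindent (ii) $m\le\sqrt d/7$ and $b(\A)\le d^2/4+d/2$.
\end{lem}

\begin{proof}
The definitions and \eqref{pairs} give
\begin{gather*}
d\,n(\A)=2b(\A)-\sum_p(m_p-2),\\
\sum_p(m_p-1)(m_p-2)=d(d-1)-2b(\A).
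\end{gather*}

(i) Here $d\ge2/c_1$, so for small $c_1$ the last sum is at least $d^2/3$. Summing Theorem \ref{known} (iii) over the values $j=2^iK\le m$, we get
\[
\sum_{m_p\ge K}m_p^2\le8C\Big(\frac{d^2}K+dm\Big).
\]
Fix an integer $K\ge\max(2,96C)$, and assume $96Cc_1\le1$. Then the right hand side is at most $d^2/6$. So the points with $m_p<K$ contribute at least $d^2/6$ to $\sum(m_p-1)(m_p-2)$, and hence $\sum(m_p-2)\ge d^2/(6K)$. Thus
\[
n(\A)\le\Big(\frac12+2c_1-\frac1{6K}\Big)d,\qquad 2m+3\sqrt d\le(2c_1+3\sqrt{c_1})\,d .
\]
It is enough to require in addition that $4c_1+3\sqrt{c_1}\le1/(6K)$.

(ii) Now $\sum(m_p-2)\ge(d^2/2-2d)/m$, and so $n(\A)\le d/2+2-d/(2m)$. Since $\sqrt d\ge7m$ and $m\ge2$, we have $d/(2m)\ge\frac72\sqrt d\ge3\sqrt d+2m+2$.
\end{proof}

From now on we set $c=\min(c_1/18,\,1/100)$.

\begin{thm}\label{terao}
Let $\A$ be a free arrangement of $d$ complex lines, with $m\le cd$ or $m\le\sqrt d/7$. Then at least one of the following holds.

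\noindent (i) Every arrangement with the same lattice as $\A$ is free.

\noindent (ii) Every arrangement with the same lattice as $\A$ is rigid, and there are finitely many of them up to projective equivalence.

In particular, in this range Terao's conjecture holds for every lattice that has a non-rigid realization, and every arrangement lattice isotopic to a free one is free.
\end{thm}

\begin{proof}
Let $d_1\le d_2$ be the exponents. By \eqref{nu} they are the roots of the polynomial in Theorem \ref{known} (ii). If $n_H\ge d_1+1$ for some $H$, that theorem shows that $n_H-1$ is one of these roots. This is a property of the lattice, and the same theorem gives (i).

Otherwise $n_H\le d_1<d/2$ for all $H$. Moreover
\[
b(\A)=d-1+d_1d_2\le d^2/4+d/2,
\]
which is at most $(1/4+c_1)d^2$ when $2\le m\le cd$. Lemma \ref{average}, Theorem \ref{main} and Lemma \ref{orbits} now give (ii). In this case lattice isotopic realizations are projectively equivalent.
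\end{proof}

The statement on isotopies extends to all arrangements whose freeness defect is not too large.

\begin{thm}\label{defect}
Assume that $m\le cd$ and $\nu(\A)\le cd^2$. If $\A'$ is lattice isotopic to $\A$, then $\kappa(\A')=\kappa(\A)$ and $\nu(\A')=\nu(\A)$. In particular, near freeness is invariant under lattice isotopy for $m\le cd$.
\end{thm}

\begin{proof}
We have $d\ge2/c$, so \eqref{nu} gives $b(\A)\le(1/4+2c)d^2$. Starting from $\A$, repeat the following step as long as possible: if the current arrangement has $i$ lines, and one of them has more than $5i/8$ intersection points, delete it. Let $\B$ be the resulting arrangement, with $d_0=d-j$ lines. Then
\[
0\le b(\B)\le\Big(\frac14+2c\Big)d^2-\frac5{16}(d^2-d_0^2).
\]
As $c\le1/100$, this forces $d_0\ge d/3$. Hence
\[
b(\B)\le d_0^2/4+2cd^2\le(1/4+18c)d_0^2,
\]
and the multiplicities of $\B$ are at most $3cd_0$. By Lemma \ref{average} and Theorem \ref{main}, all members of $R(\B)$ are rigid. The corresponding subarrangement $\B'\subset\A'$ is lattice isotopic to $\B$, and so it is projectively equivalent to $\B$ by Lemma \ref{orbits}.

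By Lemma \ref{deletion} we have $r(\A)\le r(\B)+j$. Equality holds if $r(\A)\le(d-1)/2$. Indeed, if the current arrangement has $i$ lines and $r\le(i-1)/2$, then the deleted line has more than $5i/8\ge r+1$ points. So $r$ drops by one, and the same condition holds at the next step. In all cases, therefore,
\[
\kappa(\A)=\min\{r(\B)+j,\lfloor(d-1)/2\rfloor\}.
\]
The same formula holds for $\A'$ and $\B'$. Hence $\kappa(\A')=\kappa(\A)$, and \eqref{nu} gives $\nu(\A')=\nu(\A)$.
\end{proof}

The last result applies to every lattice.

\begin{thm}\label{variation}
Let $\A$ and $\A'$ be lattice isotopic. If $r(\A)+1\le d/2-2m-3\sqrt d$, then $r(\A')=r(\A)$. In all cases
\[
|\kappa(\A)-\kappa(\A')|<2m+3\sqrt d+1 .
\]
\end{thm}

\begin{proof}
Delete lines one at a time, as long as the current arrangement has a line with more than $r+1$ points, where $r$ is its current minimal syzygy degree. By Lemma \ref{deletion} we reach an arrangement $\B$ of $d_0=d-j$ lines with $r(\B)=r(\A)-j$. Each of its lines has at most
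\[
r(\A)+1-j\le d_0/2-2m-3\sqrt{d_0}
\]
intersection points. By Theorem \ref{main} and Lemma \ref{orbits}, the corresponding $\B'\subset\A'$ is projectively equivalent to $\B$. Hence $r(\A')\le r(\B')+j=r(\A)$. Now $\A'$ satisfies the hypothesis as well, and symmetry gives equality.

For the second claim, suppose $\kappa(\A)<\kappa(\A')$. Then $\kappa(\A)=r(\A)\ne r(\A')$. By the first claim $\kappa(\A)+1>d/2-2m-3\sqrt d$, while $\kappa(\A')<d/2$.
\end{proof}

\begin{ex}
A term proportional to $m$ is needed in Theorems \ref{main} and \ref{variation}. For $\tau\ne0,1$ and $j\ge2$, let $\A_\tau$ be the preimage under $(x:y:z)\mapsto(x^j:y^j:z^j)$ of the arrangement
\[
xyz(x-\tau y)(x^2-\tau y^2)(z-y)(z^2-\tau y^2)(x-z)(x^2-\tau z^2)=0 .
\]
Here $d=9j+3$ and $m=3j+2$. By \cite{AAS} these arrangements are lattice isotopic, with $r(\A_{-1})=4j+1$ and $r(\A_\tau)=5j+1$ for $\tau\ne-1$. So $\kappa$ jumps by $\lfloor j/2\rfloor$, which is about $m/6$, and $\A_{-1}$ is not rigid. On the other hand $\A_{-1}$ is contained in the monomial arrangement
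\[
xyz(x^{4j}-y^{4j})(y^{4j}-z^{4j})(z^{4j}-x^{4j})=0,
\]
so all its lines have $n_H\le4j+2$, which is about $d/2-m/6$.
\end{ex}

\begin{rk}\label{open}
By Theorem \ref{terao}, a counterexample to Terao's conjecture among complex line arrangements either has a point on more than $cd$ lines, or consists of two rigid realizations of one lattice. We exclude neither possibility. The constant $c$ comes from the complex Szemer\'edi--Trotter theorem and is small. Nor do we decide whether free arrangements with $m/d$ arbitrarily small exist; see \cite{DKP} for free arrangements of low multiplicity.
\end{rk}

\end{document}
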